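\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HP}{\mathbb H}
\newcommand{\Lev}{L_{\mathrm{ev}}}
\newcommand{\Ga}{\widetilde G}
\DeclareMathOperator{\sn}{sn}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Supplement}[Theorem]{Supplement}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Remark}{Remark}

\title{Theta Blocks and the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gritsenko, Skoruppa and Zagier attach a theta block to every root
  system and show that it is a holomorphic Jacobi form whose Fourier
  expansion is given by the Macdonald identity. We give a shorter
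  proof of both statements. Liouville's theorem and two Taylor
  coefficients show that the theta block satisfies the heat equation,
  and one inequality then determines its Fourier coefficients. The
  argument is the same for all root systems. It uses no Lie algebras,
  and no modular forms beyond the transformation law of Jacobi's theta
  function.
\end{abstract}

\maketitle

\section*{Introduction}

Write $e(t)=e^{2\pi it}$ and $q=e(\tau)$ for $t\in\C$ and
$\tau\in\HP$. Jacobi's odd theta function has the two expansions
\begin{align}
  \vartheta(\tau,t)
  &=\sum_{k\in\Z}(-1)^k q^{(k+1/2)^2/2}\,e\bigl((k+\tfrac12)t\bigr)
    \label{eq:series}\\
  &=q^{1/8}e(t/2)\prod_{k\ge1}
    (1-q^k)\bigl(1-q^ke(t)\bigr)\bigl(1-q^{k-1}e(-t)\bigr).
    \label{eq:triple}
\end{align}
A product of such functions is holomorphic at infinity, and
occasionally it stays so after division by a power of
$\eta(\tau)=q^{1/24}\prod_{k\ge1}(1-q^k)$. The first example is
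\begin{equation}
  \label{eq:quark}
  \vartheta(\tau,z_1)\,\vartheta(\tau,z_2)\,\vartheta(\tau,z_1+z_2)/\eta(\tau),
\end{equation}
whose three arguments are the positive roots of $A_2$. More generally,
for a root system $R$ of rank $n$ with $N$ positive roots, regarded as
linear forms, put
\begin{equation}
  \label{eq:block}
  \vartheta_R(\tau,z)=\eta(\tau)^{n-N}\prod_{r\in R^+}\vartheta\bigl(\tau,r(z)\bigr).
\end{equation}
The central result of Gritsenko, Skoruppa and Zagier
\cite[Thms.~10.1 and~10.6]{GSZ} is that $\vartheta_R$ is a holomorphic
Jacobi form of weight $n/2$, equal to an explicit alternating theta
series.\footnote{All references to \cite{GSZ} are to the arXiv version
  of July 2019.} It accounts for their infinite families of
holomorphic theta blocks. We restate it as Theorem~\ref{thm:main}.

The identity between the product and the series is due to
Macdonald~\cite{Mac}, and it has many proofs; see~\cite{IS} for a
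recent account. Those of Kac~\cite{Kac} and
Garland--Lepowsky~\cite{GL} use infinite-dimensional Lie algebras.
Looijenga~\cite{Loo}, van Asch~\cite{vA} and
B\"oge--Freitag~\cite{BF} obtain the identity, or its specialization
to a power of $\eta$, from theta functions and modular forms. The
elementary proofs in \cite{Sta,RS,Toh} treat the infinite families of
root systems. The shortest uniform proof that we know of is the one
in~\cite{GSZ}, and it has two steps. An analysis of shortest vectors
in lattice cosets, using the highest root, the fundamental weights and
a formula for the dual Coxeter number, shows that product and series
agree up to a function of $\tau$. The transformation theory of lattice
theta series, quoted from other work, then shows that this function is
a modular form, which is identified by its zeros and its weight.

The proof given here needs neither step. We show directly that
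\emph{$\vartheta_R$ is annihilated by the heat operator $H$}
(Section~\ref{sec:heat}). The quotient $H\vartheta_R/\vartheta_R$ is
periodic in $z$, and it has no poles because an even function cannot
have a simple pole. So it is independent of $z$, and the Taylor
expansion at $z=0$ shows that it vanishes. Holomorphy at infinity
follows at once. The Macdonald identity then follows from one
inequality and the textbook description of a fundamental domain of the
affine Weyl group (Section~\ref{sec:proof}).
Section~\ref{sec:misc} is not needed for the proof. It recovers the
two intermediate theorems of~\cite{GSZ} and gives a second,
real-variable proof of holomorphy at infinity.

The ingredients have precedents. The closest is the paper of
Wang~\cite{Wan}, who proves a converse of the theorem by deducing
reflection symmetries from the heat equation; we argue in the opposite
direction. Dividing an anti-invariant theta function by
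$\vartheta_R$ goes back to Looijenga~\cite{Loo}. Determining a
function of $\tau$ from the heat equation at the origin is the
classical method for Jacobi's derivative formula \cite[Ch.~21]{WW},
and, as far as we recall, it is applied to the infinite families
in~\cite{Toh}. The heat equation also underlies the proofs of
Fegan~\cite{Feg} and Bernard~\cite{Ber}, which rest on compact Lie
groups and on conformal field theory, respectively. Finally, the
inequality in Section~\ref{sec:proof} is a form of the last step of
Kac's proof, with $H$ in the role of the Casimir operator. Our
contribution is to combine these ideas into a proof which needs none
of the theories they come from.

\section{Review of Jacobi forms of lattice index}
\label{sec:review}

We use the following classical properties of $\vartheta$
\cite[Ch.~21]{WW}. By~\eqref{eq:series} it is odd in $t$ and
satisfies $4\pi i\,\partial_\tau\vartheta=\partial_t^2\vartheta$ and
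\[
  \vartheta(\tau,t+\lambda\tau+\mu)
  =(-1)^{\lambda+\mu}q^{-\lambda^2/2}e(-\lambda t)\,\vartheta(\tau,t)
  \qquad(\lambda,\mu\in\Z).
\]
By~\eqref{eq:triple} its zeros are simple and form the lattice
$\Z\tau+\Z$, and $\partial_t\vartheta(\tau,0)=2\pi i\,\eta(\tau)^3$.
Finally, a modular substitution
$(\tau,t)\mapsto\bigl(\frac{a\tau+b}{c\tau+d},\frac t{c\tau+d}\bigr)$
multiplies $\vartheta/\eta^3$ by
$(c\tau+d)^{-1}e\bigl(\frac{ct^2}{2(c\tau+d)}\bigr)$. This last fact
serves only to check condition~(i) below.

Let $L$ be an integral lattice of full rank in a Euclidean space $E$
of dimension~$n$. We extend the scalar product bilinearly to
$E_\C=\C\otimes E$, and write $x^2=(x,x)$ and
$\zeta^\ell=e\bigl((\ell,z)\bigr)$. The even sublattice and the shadow
of $L$ are
\begin{align*}
  \Lev&=\{x\in L: x^2\in2\Z\},\\
  L^\bullet&=\{\ell\in E:(\ell,x)\in\tfrac12x^2+\Z\text{ for all }x\in L\}.
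\end{align*}

\begin{Definition}
  Let $h\in\Z$ and $k\in\frac h2+\Z$. The space
  $J_{k,L}(\varepsilon^h)$ of \emph{Jacobi forms} of weight $k$, index
  $L$ and character $\varepsilon^h$ consists of the holomorphic
  functions $\phi$ on $\HP\times E_\C$ with these properties:
  \begin{enumerate}
  \item[(i)] For $\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$
    in $\mathrm{SL}(2,\Z)$, the substitution
    $(\tau,z)\mapsto\bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\bigr)$
    multiplies $\phi/\eta^h$ by
    $(c\tau+d)^{k-h/2}e\bigl(\frac{cz^2}{2(c\tau+d)}\bigr)$.
  \item[(ii)]
    $\phi(\tau,z+x\tau+y)=(-1)^{x^2+y^2}q^{-x^2/2}\zeta^{-x}\phi(\tau,z)$
    for $x,y\in L$.
  \item[(iii)] The Fourier expansion of $\phi$ involves only monomials
    $q^m\zeta^\ell$ with $m\in\frac h{24}+\Z$, $\ell\in L^\bullet$ and
    $m\ge\ell^2/2$.
  \end{enumerate}
\end{Definition}

A \emph{eutactic star} on $L$ is a family of non-zero vectors
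$s_1,\dots,s_N$ in the dual lattice such that $\sum_j(s_j,x)^2=x^2$
for all $x$. Its theta block is
\begin{equation}
  \label{eq:phi}
  \phi(\tau,z)=\eta(\tau)^{n-N}\prod_{j=1}^N\vartheta\bigl(\tau,(s_j,z)\bigr).
\end{equation}
From now on $h=n+2N$. For $x\in L$ we have
$\sum_j(s_j,x)\equiv x^2\bmod2$. Hence, multiplying the formulas for
the $N$ factors, we see that $\phi$ satisfies (i) with $k=n/2$, (ii),
and all of (iii) except possibly the inequality $m\ge\ell^2/2$. This
inequality is what is meant by holomorphy at infinity.

We write the Fourier expansion of $\phi$ with respect to $z$ as
\[
  \phi=\sum_{\ell\in L^\bullet}f_\ell(\tau)\,q^{\ell^2/2}\zeta^\ell .
\]
Let $G$ be a group of isometries of $L$ which permute the $s_j$ up to
signs, and let $\sn(g)$ be the product of the signs belonging to $g$.
Since $\vartheta$ is odd, $\phi(\tau,gz)=\sn(g)\phi(\tau,z)$. This law
and~(ii) are equivalent to
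\begin{equation}
  \label{eq:sym}
  f_{g\ell}=\sn(g)f_\ell,\qquad f_{\ell+x}=(-1)^{x^2}f_\ell
  \qquad(g\in G,\ x\in L).
\end{equation}

The \emph{heat operator} is $H=4\pi i\,\partial_\tau-\Delta$, where
$\Delta=\sum_j\partial_{z_j}^2$ in orthonormal coordinates. It
annihilates every $q^{\ell^2/2}\zeta^\ell$, so that
\begin{equation}
  \label{eq:H}
  H\phi=4\pi i\sum_{\ell\in L^\bullet}f_\ell'(\tau)\,q^{\ell^2/2}\zeta^\ell .
\end{equation}
The derivatives $f_\ell'$ also satisfy~\eqref{eq:sym}. Therefore, as a
function of $z$, the quotient $H\phi/\phi$ is invariant under $G$ and
under translation by $L\tau+L$.

\section{Theta blocks attached to root systems}
\label{sec:statement}

Let $R$ be a reduced crystallographic root system, not necessarily
irreducible, with a system $R^+$ of $N$ positive roots. We regard the
roots as linear forms on a real vector space $E$ of dimension
$n=\operatorname{rank}R$. The coroots $r^\vee$ then lie in $E$, and
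the Weyl group $G$ is generated by the reflections
$g_r(x)=x-r(x)r^\vee$. We give $E$ the scalar product
\begin{equation}
  \label{eq:product}
  (x,y)=\sum_{r\in R^+}r(x)\,r(y),
\end{equation}
which is $G$-invariant because $G$ permutes the pairs $\pm r$. We use
it to identify $E$ with its dual, so that $r(x)=(r,x)$. Put
\[
  L=\{x\in E:(r,x)\in\Z\text{ for all }r\in R\},\quad
  M=\sum_{r\in R}\Z r^\vee,\quad
  w=\frac12\sum_{r\in R^+}r .
\]
Then $M\subseteq L$. By construction $L$ is integral, $R^+$ is a
eutactic star on $L$, and its theta block~\eqref{eq:phi} is the
function $\vartheta_R$ of~\eqref{eq:block}.

\begin{Theorem}
  \label{thm:main}
  The function $\vartheta_R$ lies in $J_{n/2,L}(\varepsilon^{n+2N})$,
  and
  \begin{equation}
    \label{eq:macdonald}
    \vartheta_R(\tau,z)=\sum_{x\in w+M}q^{x^2/2}\sum_{g\in G}\det(g)\,\zeta^{gx}.
  \end{equation}
\end{Theorem}

\begin{Supplement}
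  \label{sup}
  One has $\sn=\det$ on $G$, and $M\subseteq\Lev$. If $M$ is replaced
  by $\Lev$, the right-hand side of~\eqref{eq:macdonald} is multiplied
  by $[\Lev:M]$.
\end{Supplement}

\begin{Remark}
  1. With the simple roots as coordinates, $L$ becomes $\Z^n$, and the
  first assertion of the theorem becomes \cite[Thm.~10.1]{GSZ}.
  Restriction to the lines $z=ta$ with $a\in L$ gives holomorphic
  theta blocks of scalar index $a^2/2$.

  2. Taking the trace in~\eqref{eq:product} gives
  $\sum_{r\in R^+}r^2=n$. For irreducible $R$ an invariant scalar
  product is unique up to a factor, so ours is the rescaled product
  of \cite[\S10]{GSZ}, and $L$ is the lattice called $W$ there. Thus
  the identity with $\Lev$ in place of $M$ is \cite[Thm.~10.6]{GSZ}.
  The factor $[\Lev:M]$ is missing from that statement, where the
  computation of the constant is left to the reader.
\end{Remark}

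\begin{Example}
  For $A_1$ we have $L=\Z$, $M=2\Z$ and $w=\frac12$, and
  \eqref{eq:macdonald} is~\eqref{eq:series}. For $A_2$ the function
  $\vartheta_R$ is~\eqref{eq:quark}, whose restrictions to lines are
  the theta quarks of~\cite{GSZ}. Here $L=\Lev=\Z^2$, and $M$ is the
  sublattice of index~$3$ spanned by $(2,-1)$ and $(-1,2)$.
\end{Example}

\section{The heat equation}
\label{sec:heat}

The following computation at the origin explains the exponent $n-N$.

\begin{Lemma}
  \label{lem:origin}
  Let $\phi$ be the theta block of a eutactic star. If $H\phi/\phi$ is
  independent of $z$, then $H\phi=0$.
\end{Lemma}

\begin{proof}
  Write $\vartheta=2\pi i\,\eta^3\,(t+a(\tau)t^3+\cdots)$. The
  coefficient of $t$ in the heat equation of $\vartheta$ gives
  $a=2\pi i\,\eta'/\eta$. Put $P=\prod_j(s_j,z)$, a homogeneous
  polynomial of degree $N$. Since $\sum_j(s_j,z)^2=z^2$, we have
  \[
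    \phi=(2\pi i)^N\eta^{h}\,\bigl(P+a\,z^2P+O(|z|^{N+4})\bigr).
  \]
  Now $4\pi i\,\partial_\tau\eta^h=2ha\,\eta^h$, and Euler's identity
  for homogeneous functions gives
  \[
    \Delta(z^2P)=(2n+4N)P+z^2\Delta P=2hP+z^2\Delta P .
  \]
  So the two terms $2haP$ cancel in $H\phi$, and
  \[
    H\phi=-(2\pi i)^N\eta^h\,\bigl(\Delta P+a\,z^2\Delta P+O(|z|^{N+2})\bigr).
  \]
  Suppose that $H\phi=\psi(\tau)\phi$. The terms of degree $N-2$ give
  $\Delta P=0$, and the terms of degree $N$ then give $\psi=0$.
\end{proof}

\begin{Proposition}
  \label{prop:heat}
  For every root system $R$ one has $H\vartheta_R=0$.
\end{Proposition}

\begin{proof}
  Fix $\tau$ and put $\psi=H\vartheta_R/\vartheta_R$. By
  Section~\ref{sec:review} this meromorphic function of $z$ is
  invariant under $G$ and under translation by $M\tau+M$. Its
  denominator vanishes exactly on the locally finite family of
  hyperplanes
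  \[
    (r,z)=\omega\qquad(r\in R^+,\ \omega\in\Z\tau+\Z).
  \]
  It vanishes to first order along each of them, because no two
  positive roots are proportional. The reflection in such a
  hyperplane is
  \begin{equation}
    \label{eq:reflection}
    z\mapsto z-\bigl((r,z)-\omega\bigr)r^\vee=g_r(z)+\omega r^\vee ,
  \end{equation}
  and so it leaves $\psi$ invariant.

  Let $p$ lie on this hyperplane and on no other. The function
  $t\mapsto\psi(p+tr^\vee)$ is even and has at most a simple pole at
  $t=0$. Hence it has no pole there, that is, the numerator of $\psi$
  vanishes at $p$. By continuity the numerator vanishes on all the
  hyperplanes, so it is locally divisible by the product of their
  equations. Thus $\psi$ is holomorphic on the compact torus
  $E_\C/(M\tau+M)$, and therefore independent of $z$. Now apply
  Lemma~\ref{lem:origin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
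\label{sec:proof}

By Proposition~\ref{prop:heat} and~\eqref{eq:H},
\begin{equation}
  \label{eq:singular}
  \vartheta_R=\sum_{\ell\in L^\bullet}f_\ell\,q^{\ell^2/2}\zeta^\ell
  \qquad\text{with \emph{constants} }f_\ell .
\end{equation}
So the inequality in~(iii) holds, with equality, and $\vartheta_R$ lies
in $J_{n/2,L}(\varepsilon^{h})$. It remains to find the $f_\ell$.

We first determine the signs in~\eqref{eq:sym}. As $\vartheta_R$
vanishes to first order along $(r,z)=0$, it cannot be even under
$g_r$. Hence $\sn(g_r)=-1$, and $\sn=\det$. Next, $g_r$ acts on the
pairs $\pm s$ of roots as an involution which preserves
$(s,r^\vee)^2$, and this number is $0$ or $4$ for a fixed pair. Hence
$(r^\vee)^2=\sum_{s\in R^+}(s,r^\vee)^2$ is even, and
$M\subseteq\Lev$. Let $\Ga=G\ltimes M$ be the affine Weyl group, and
let $\det(u)$ be the determinant of the linear part of $u\in\Ga$.
Then \eqref{eq:sym} gives
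\begin{equation}
  \label{eq:anti}
  f_{u\ell}=\det(u)\,f_\ell\qquad(u\in\Ga).
\end{equation}

We need one standard fact about the (non-empty) alcove
\[
  A=\{x\in E:0<(r,x)<1\text{ for all }r\in R^+\}.
\]
\emph{Every $\Ga$-orbit in $E$ meets the closure $\overline A$, and
  the points of $A$ have trivial stabilizer in $\Ga$} (see
\cite[V.3 and VI.2]{Bou} or \cite[\S\S4.5, 4.8]{Hum}).

By~\eqref{eq:triple} we have
\[
  \vartheta_R=q^{h/24}\zeta^w\prod_{k\ge1}\Bigl((1-q^k)^n
  \prod_{r\in R^+}(1-q^k\zeta^r)(1-q^{k-1}\zeta^{-r})\Bigr).
\]
Given $x\in E$, assign to $q^m\zeta^\ell$ the degree $m-(\ell,x)$. The
monomials $q^k$, $q^k\zeta^r$ and $q^{k-1}\zeta^{-r}$ in the product
have positive degree if $x\in A$, and non-negative degree if
$x\in\overline A$. Taking $x\in A$, we see that $q^{h/24}\zeta^w$
occurs in $\vartheta_R$ with coefficient~$1$.
By~\eqref{eq:singular} this means that\footnote{The second equation is
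  the strange formula of Freudenthal and de Vries, which is thus a
  by-product of the proof.}
\[
  f_w=1,\qquad w^2/2=h/24 .
\]
Now let $\ell\in\overline A$ and $f_\ell\ne0$, and take $x=\ell$. The
degree of $q^{\ell^2/2}\zeta^\ell$ is at least that of
$q^{w^2/2}\zeta^w$, so
\[
  \tfrac12\ell^2-\ell^2\ \ge\ \tfrac12w^2-(w,\ell),
  \qquad\text{that is,}\qquad(\ell-w)^2\le0 .
\]
Hence $\ell=w$.

Since every orbit meets $\overline A$, it follows
from~\eqref{eq:anti} that the $\ell$ with $f_\ell\neq0$ form the
single orbit $\Ga w$, and that $w\in\overline A$. A boundary point of
$A$ is fixed by a reflection~\eqref{eq:reflection} with
$\omega\in\{0,1\}$, and for $w$ this is excluded by~\eqref{eq:anti}
and $f_w=1$. So $w\in A$, its stabilizer is trivial, and
\begin{equation}
  \label{eq:orbit}
  \vartheta_R=\sum_{u\in\Ga}\det(u)\,q^{(uw)^2/2}\zeta^{uw}.
\end{equation}
Writing $uw=gx$ with $g\in G$ and $x\in w+M$ turns this
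into~\eqref{eq:macdonald}.\qed

\begin{proof}[Proof of Supplement~\ref{sup}]
  Only the last assertion remains. For $y\in\Lev$ we have $f_{w+y}=1$
  by~\eqref{eq:sym}, so $w+y=u_0w$ for some $u_0\in\Ga$ with
  $\det(u_0)=1$. Hence \eqref{eq:orbit} and~\eqref{eq:macdonald}
  remain true with $w+y$ in place of $w$. Now sum over
  $y\in\Lev/M$.
\end{proof}

\section{Miscellaneous observations}
\label{sec:misc}

\subsection{Extremal eutactic stars}

In the notation of Section~\ref{sec:review}, a eutactic star is called
\emph{$G$-extremal} if exactly one $G$-orbit in $L^\bullet/\Lev$ has
its stabilizers in the kernel of $\sn$. For $v\in L^\bullet$ put
\[
  \Phi_v=\sum_{x\in v+\Lev}q^{x^2/2}\sum_{g\in G}\sn(g)\,\zeta^{gx},
\]
and let $\nu$ be the order of the stabilizer of $v+\Lev$. The proof
in~\cite{GSZ} rests on the following two statements. We did not use
them, but both are quick consequences of our arguments.

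\begin{Theorem}[{\cite[Thms.~9.1 and 10.5]{GSZ}}]
  \leavevmode
  \begin{enumerate}
  \item The theta block $\phi$ of a $G$-extremal eutactic star is a
    constant multiple of some $\Phi_v$. In particular, it lies in
    $J_{n/2,L}(\varepsilon^{n+2N})$.
  \item For every root system, $R^+$ is extremal for the Weyl group.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  (1) Let $v+\Lev$ lie in the distinguished orbit. By~\eqref{eq:sym},
  $f_\ell=0$ unless the class of $\ell$ lies in this orbit, and
  $f_{gx}=\sn(g)f_v$ for $x\in v+\Lev$. Hence
  $\phi=\nu^{-1}f_v(\tau)\,\Phi_v$. The function $f_v$ has no zeros,
  since $\phi(\tau,\cdot)$ never vanishes identically. So
  $H\phi/\phi=4\pi i\,f_v'/f_v$ is independent of $z$, and $f_v$ is
  constant by Lemma~\ref{lem:origin}.

  (2) The stabilizer of $w+\Lev$ lies in the kernel of $\sn$,
  by~\eqref{eq:sym} and $f_w=1$. If the same holds for $v+\Lev$, then
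  $q^{v^2/2}\zeta^v$ occurs in $\Phi_v$ with coefficient $\nu\neq0$.
  The quotient $\Phi_v/\vartheta_R$ is invariant under $G$ and
  $M\tau+M$, so it is independent of $z$, exactly as in the proof of
  Proposition~\ref{prop:heat}. Hence $f_v\ne0$ and $v\in\Ga w$, so
  that $v+\Lev$ lies in the $G$-orbit of $w+\Lev$.
\end{proof}

\subsection{A second proof of holomorphy at infinity}

If one wants only the first assertion of Theorem~\ref{thm:main}, the
heat equation can be replaced by an average. Let
$b(t)=t-\lfloor t\rfloor-\frac12$, so that $|b(t)|$ is the distance
from $t$ to $\frac12+\Z$. We claim that
\begin{equation}
  \label{eq:order}
  \sum_{r\in R^+}b\bigl(r(x)\bigr)^2\ \ge\ \frac{N-n}{12}
  \qquad(x\in E).
\end{equation}
This is the criterion for holomorphy of \cite[\S\S2 and~5]{GSZ}, in
the form given in~\cite{Wan}. For $A_n$ it is verified by an explicit
minimization in \cite[\S8]{GSZ}.

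Embed $E$ isometrically in $\R^N$ by $x\mapsto(r(x))_{r\in R^+}$. The
orthogonal projection onto $E$ is then $y\mapsto\sum_ry_r\,r$. For $x$
outside the hyperplanes $r(x)\in\Z$, the squared distance from the
vector $\bigl(b(r(x))\bigr)_r$ to $E$ is therefore
\[
  F(x)=\sum_{r\in R^+}b\bigl(r(x)\bigr)^2
  -\Bigl(\sum_{r\in R^+}b\bigl(r(x)\bigr)\,r\Bigr)^2 .
\]
A small change of $x$ moves this vector parallel to $E$, so $F$ is
locally constant. Since $b$ is odd and periodic on $\R\setminus\Z$,
the function $F$ is invariant under $G$ and $L$, and hence under the
reflection in each of the hyperplanes. So it does not jump across any
of them, and is constant.

To find the constant we average over $E/L$. Each $b(r(x))^2$ has mean
$\frac1{12}$. For distinct $r,s\in R^+$ the homomorphism
$(r,s)\colon E/L\to(\R/\Z)^2$ is onto, so $b(r(x))\,b(s(x))$ has
mean~$0$. Hence $F=\frac1{12}\bigl(N-\sum_rr^2\bigr)=\frac{N-n}{12}$.
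As $b^2$ is continuous, \eqref{eq:order} follows for all $x$.

Finally, by~\eqref{eq:series} the product
$\prod_r\vartheta(\tau,r(z))$ is a sum of terms
$\pm q^{y^2/2}\zeta^\ell$, where $y\in(\frac12+\Z)^N$ and $\ell$ is
the projection of $y$ onto $E$. By~\eqref{eq:order},
\[
  y^2-\ell^2=\sum_{r\in R^+}\bigl(y_r-r(\ell)\bigr)^2\ge\frac{N-n}{12}.
\]
Since $\eta^{n-N}$ lies in $q^{-(N-n)/24}\,\Z[[q]]$, every monomial
$q^m\zeta^\ell$ of $\vartheta_R$ satisfies $m\ge\ell^2/2$.

\end{document}
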